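\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}
\pagestyle{plain}
\title{Singularities of amplituhedron varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and the main result}

We determine the values of $m$ for which amplituhedron varieties share the mild singularities of positroid varieties. They do for $m\leq 2$. For every $m\geq 3$, including the value $m=4$ used in physics, they need be neither normal nor Cohen--Macaulay, and even their normalizations need not be Cohen--Macaulay.

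We work over $\C$. For a subspace $X\subseteq \C^n$ and $I\subseteq [n]$, let $\rho_X(I)$ be the dimension of the projection of $X$ to $\C^I$. Fixing $\rho_X(I)$ for all cyclic intervals $I$ cuts the Grassmannian $\Gr(k,n)$ into irreducible strata. Their closures are the {\bf positroid varieties} \cite{Postnikov, KLS}.

Let $m\geq 1$ and $n\geq k+m$, and let $Z:\C^n\to \C^{k+m}$ be a linear map. The image of a positroid variety $\Pi$ is
\[Y_\Pi:=\overline{\{Z(X): X\in \Pi,\ X\cap \ker Z=0\}}\subseteq \Gr(k,k+m).\]
\emph{Throughout, $Z$ is general}, meaning that it lies in a dense Zariski open set depending on $\Pi$. This includes almost every real $Z$ with positive maximal minors. One says that $\Pi$ has {\bf kinematical support} if $\dim Y_\Pi=\dim \Pi$. In that case $Y_\Pi$ is an {\bf amplituhedron variety}. For positive $Z$, these varieties are Zariski closures of images of positroid cells in the amplituhedron of N.~Arkani-Hamed and J.~Trnka \cite{AT}.

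Positroid varieties are normal and Cohen--Macaulay, and have rational singularities \cite{KLS}. T.~Lam \cite{Lam1, Lam2} introduced amplituhedron varieties as their counterparts and computed their cohomology classes. This raises the problem of deciding how much of the good local behavior survives. The answer matters for the theory of positive geometries \cite{ABL}, where canonical forms and their residues are considered on normal varieties. Much is known about the images of cells for $m=1$ \cite{KW} and for $m=2$ \cite{LPW, PSW, RST}, but we know of no earlier answer to this problem. Ours is as follows.

\begin{Theorem}
\label{thm:main}
Fix $m\geq 1$.
\begin{itemize}
\item[(I)] If $m\leq 2$, then every $Y_\Pi$ has rational singularities. In particular, it is normal and Cohen--Macaulay.
\item[(II)] If $m\geq 3$, there is an amplituhedron variety, with $k=9$ and $n=9m-4$, that is neither normal nor Cohen--Macaulay.
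\item[(III)] If $m\geq 3$, there is an amplituhedron variety, with $k=13$ and $n=13m-4$, whose normalization is not Cohen--Macaulay.
\end{itemize}
\end{Theorem}

\begin{Corollary}
Each of the following holds for all amplituhedron varieties with a given $m$ if and only if $m\leq 2$: normality, Cohen--Macaulayness, having rational singularities, and having a Cohen--Macaulay normalization.
\end{Corollary}

The examples in (II) and (III) are chosen to work uniformly in $m$. Smaller ones exist in the physical case.

\begin{Example}
\label{exa:lines}
Let $m=4$. Let $\Pi_r\subseteq \Gr(r-2,2r)$ be defined by $\rho_X(\{2j-1,2j\})\leq 1$ for $1\leq j\leq r$. Thus $\Pi_4$ is the four-mass box of \cite{ABCGPT}. Both $\Pi_5$ and $\Pi_6$ have kinematical support. The hypersurface $Y_{\Pi_5}\subset \Gr(3,7)$ is not normal, and $Y_{\Pi_6}\subset \Gr(4,8)$ is not Cohen--Macaulay.\qed
\end{Example}

Our proof begins with a local product decomposition. As $Z$ varies, the $Y_\Pi$ form a family whose total space is locally the product of an affine space with
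\[V_\Pi:=\{A\in \Mat_{m\times n}: X\subseteq \ker A \mbox{ for some } X\in \Pi\}.\]
This is a version of the fibration behind Kleiman's transversality theorem \cite{Kleiman}; closely related descriptions of the map $Z$ appear in \cite{Lam1, Lam2, KW}. For $m=2$ we compute $V_\Pi$ using the cyclic difference operator that underlies momentum twistors and T-duality \cite{ABCGPT, LPW}. For $m\geq 3$ we read the columns of $A$ as a vector-relation configuration, in the sense of \cite{AGPR}. The classical Braikenridge--Maclaurin construction of a conic then lets us reduce $V_\Pi$ to a variety of quadratic equations with a common solution.

Section~2 contains the proof of Theorem~\ref{thm:main}. In Section~3 we show that the failure of Cohen--Macaulayness is unbounded, and we verify Example~\ref{exa:lines}.

\section{Proof of Theorem~\ref{thm:main}}

The pairs $(X,A)$ with $X\in \Pi$ and $X\subseteq \ker A$ form a vector bundle of rank $m(n-k)$ over the projective variety $\Pi$. Hence $V_\Pi$ is closed and irreducible, and
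\begin{equation}
\label{eqn:dim}
\dim V_\Pi\leq \dim \Pi+m(n-k).
\end{equation}
We give $V_\Pi$ its reduced structure.

\begin{Lemma}
\label{lemma:transfer}
Let $\Pi\subseteq \Gr(k,n)$ be a positroid variety.
\begin{itemize}
\item[(i)] $\Pi$ has kinematical support if and only if equality holds in (\ref{eqn:dim}).
\item[(ii)] If $V_\Pi$ has rational singularities, so does $Y_\Pi$.
\item[(iii)] Let $D\subseteq V_\Pi$ be a nonempty locally closed subset of codimension at most $k$ in $\Mat_{m\times n}$. If $V_\Pi$ is nonnormal (respectively, not Cohen--Macaulay) at every point of $D$, then $Y_\Pi$ is nonnormal (respectively, not Cohen--Macaulay). If the normalization of $V_\Pi$ has a non-Cohen--Macaulay point above every point of $D$, then the normalization of $Y_\Pi$ is not Cohen--Macaulay.
\end{itemize}
\end{Lemma}

\begin{proof}
Set
\[\cY=\{(Z,Y)\in \Mat_{(k+m)\times n}\times \Gr(k,k+m): Z(X)\subseteq Y \mbox{ for some } X\in \Pi\},\]
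with its reduced structure. Let $p$ be the first projection, which is surjective. The triples $(Z,X,Y)$ with $Z(X)\subseteq Y$ form a vector bundle over $\Pi\times \Gr(k,k+m)$. So $\cY$ is closed and irreducible, and the pairs with $Y=Z(X)$ for some $X\in\Pi$ contain a dense open subset of it. A dense open subset of $\cY$ is dense in a general fiber of $p$, and in characteristic zero a general fiber is reduced. Therefore the general fiber of $p$ is $Y_\Pi$, as a scheme.

Consider the chart of $\Gr(k,k+m)$ consisting of the spaces $Y=\ker(I_m\,|\,c)$, where $c\in \Mat_{m\times k}$. Let $Z'$ be the first $m$ rows of $Z$ and $Z''$ the last $k$ rows. Then $Z(X)\subseteq Y$ says that $Z'+cZ''$ kills $X$. Thus, over this chart, the row operation
\begin{equation}
\label{eqn:product}
(Z,c)\mapsto (Z'+cZ'',\,Z'',\,c)
\end{equation}
identifies $\cY$ with $V_\Pi\times \Mat_{k\times n}\times \Mat_{m\times k}$. The same holds over the other standard charts. Hence $\dim Y_\Pi=\dim V_\Pi-m(n-k)$, which proves (i).

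If $V_\Pi$ has rational singularities, then so does $\cY$. Choose a resolution $f:\widetilde{\cY}\to \cY$. Over a dense open set of $Z$, the map $p$ is flat, $p\circ f$ is smooth, and $f$ is birational on fibers. By flatness, the equality $Rf_*{\mathcal O}={\mathcal O}$ restricts to these fibers. This proves (ii).

For (iii), we may shrink $D$ so that it is smooth and irreducible. We claim that the subset
\[{\mathcal D}=D\times \Mat_{k\times n}\times \Mat_{m\times k}\]
of $\cY$ meets a general fiber of $p$. In the coordinates (\ref{eqn:product}) we have $p(A,Z'',c)=(A-cZ'',Z'')$. So the differential of $p|_{\mathcal D}$ at $(A,Z'',0)$ is onto provided that
\[T_AD+\Mat_{m\times k}\cdot Z''=\Mat_{m\times n}.\]
Let $N\subseteq \Mat_{m\times n}$ be the annihilator of $T_AD$ under the entrywise pairing. The displayed equality says that no nonzero $\nu\in N$ kills all $k$ rows of $Z''$. Choose these rows one at a time. As long as some nonzero $\nu\in N$ kills the rows already chosen, take the next row outside $\ker \nu$. Since $\dim N\leq k$, no such $\nu$ is left after $k$ steps. Thus $p|_{\mathcal D}$ is dominant, as claimed.

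By generic flatness, a general fiber is cut out of $\cY$ by a regular sequence. So $\dim-{\rm depth}$ takes the same value on the local rings of $\cY$ and of $Y_\Pi$ at each point of that fiber. This gives the assertion about Cohen--Macaulayness.

Finally, let $g:\cY'\to \cY$ be the normalization. It is locally the normalization of $V_\Pi$ times an affine space. A general fiber of $p\circ g$ is normal, and it is finite and birational over $Y_\Pi$, so it is the normalization of $Y_\Pi$. The argument just given, applied to $\cY'$, proves the last assertion of (iii). If $g_*{\mathcal O}_{\cY'}/{\mathcal O}_{\cY}$ is nonzero along ${\mathcal D}$, then by Nakayama's lemma its restriction to a general fiber is nonzero. In that case $Y_\Pi$ is not normal.
\end{proof}

We next treat $m\leq 2$, using the following facts from \cite{Postnikov, KLS}. The matroid $M$ of a general point of a positroid variety is called a {\bf positroid}. The variety, denoted $\Pi(M)$, is the locus where the Pl\"ucker coordinates indexed by nonbases of $M$ vanish. It is stable under rescaling the coordinates of $\C^n$. We also use two results of \cite{ARW}: a restriction of a positroid is a positroid, and the connected components of a positroid form a noncrossing partition. In particular, a disconnected positroid has a component that is a proper cyclic interval.

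\begin{Lemma}
\label{lemma:two}
Let $M$ be a positroid of rank $r\geq 2$ on $[n]$, with no loops and no parallel elements. Then any two vectors $\lambda,\mu\in \C^n$ lie in a common $W\in \Pi(M)$.
\end{Lemma}

\begin{proof}
The conclusion is a closed condition on $(\lambda,\mu)$, and it is invariant under rescaling coordinates. So we may assume that $\lambda=\one=(1,\ldots,1)$ and that $\mu$ is general.

Define $\partial:\C^n\to \C^n$ by $(\partial x)_i=x_{i+1}-x_i$, with indices modulo $n$. Its kernel is $\C\one$, and its image is the hyperplane $H$ of vectors with sum zero. For any subspace $W$ containing $\one$ and any cyclic interval $[i,j]$,
\begin{equation}
\label{eqn:shift}
\rho_W([i,j])=1+\rho_{\partial W}([i,j]\setminus\{j\}).
\end{equation}
Since $M$ has no loops, we can rescale a general point of $\Pi(M)$ to obtain a subspace $W$ with matroid $M$ that contains $\one$. Let $W'$ be a general point of the stratum of $\Gr(r-1,n)$ containing $\partial W$. Its matroid $M'$ is a positroid.

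We claim that $M'$ is connected. If not, there is a nonempty proper cyclic interval $I=[i,j-1]$ with $\rho_{W'}(I)+\rho_{W'}(I^c)=r-1$. As $I^c$ is also a cyclic interval, the same equality holds for $\partial W$. Then $\partial W$ is the direct sum of its projections to $\C^I$ and $\C^{I^c}$, so the first projection lies in $H$. This says that $x_j=x_i$ for all $x\in W$, although $M$ has no parallel elements.

Since $M'$ is connected, its beta invariant is positive \cite{Crapo}. For $u\in H$, consider the multivalued function $\prod y_i^{u_i}$ on the complement of the coordinate hyperplanes in $\PP(W')$. By \cite{OT}, for general $u$ its number of critical points equals the beta invariant. So for $u=\partial\mu$ there is a critical point $y$. That is, $y\in W'$ has nonzero coordinates and
\[\sum_{i=1}^n \frac{u_i}{y_i}\,z_i=0 \mbox{ \ \ for all $z\in W'$.}\]
Rescale the $i$th coordinate of $W'$ by the nonzero number $u_i/y_i$. The resulting subspace $W''$ lies in the same stratum as $W'$, and $u\in W''\subseteq H$. By (\ref{eqn:shift}), $\partial^{-1}(W'')$ lies in the same stratum as $W$. It contains $\one$ and $\mu$.
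\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:main}(I):}
We have $\rho_{X^\perp}(I)=|I|-k+\rho_X(I^c)$. Hence $\{X^\perp:X\in \Pi\}$ is a positroid variety $\Pi(M)$, where $M$ has rank $n-k\geq m$. A matrix lies in $V_\Pi$ exactly when its rows lie in some $W\in \Pi(M)$.

If $m=1$, rescaling coordinates shows that $V_\Pi$ is the coordinate subspace on which the loops of $M$ vanish. It is smooth.

Let $m=2$, and let $B_1,\ldots,B_t$ be the parallel classes of nonloops of $M$. Write $A_B$ for the submatrix of $A$ with column set $B$. We claim that
\begin{equation}
\label{eqn:mtwo}
V_\Pi=\{A: A_{\{i\}}=0 \mbox{ for each loop $i$, and } {\rm rank}\, A_{B_j}\leq 1 \mbox{ for each } j\}.
\end{equation}
The inclusion $\subseteq$ is clear. Conversely, let $J$ contain one element of each $B_j$, and let $A$ be a general point of the right side, which is irreducible. Each column in $B_j$ is then a multiple of the column in $J\cap B_j$. By Lemma~\ref{lemma:two}, the rows of $A_J$ lie in some $W_J\in \Pi(M|J)$. Extend $W_J$ to $W\subseteq \C^n$ using the same multiples, with zeros at the loops. Then $W$ contains the rows of $A$, and the Pl\"ucker coordinates of $W$ indexed by nonbases of $M$ vanish. So $A\in V_\Pi$.

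By (\ref{eqn:mtwo}), $V_\Pi$ is a product of varieties of matrices of rank at most one. These have rational singularities \cite{Kempf}, and hence so does their product. Now apply Lemma~\ref{lemma:transfer}(ii).\qed

\medskip
For the rest of this section, let $m\geq 3$. Let $\Gamma$ be a connected simple graph with $k$ edges, in which each edge lies on at most one cycle. Assign an integer $d_v\in\{2,3\}$ to each vertex $v$, and put
\[n=\sum_v d_v+k(m-2).\]
Draw $\Gamma$ in a disk so that every edge borders the outer face. Join each vertex $v$ to $d_v$ consecutive boundary points, and the midpoint of each edge to $m-2$ consecutive boundary points, without crossings. Number the boundary points in circular order, starting at the beginning of one of these groups. This decomposes $\C^n$ into coordinate subspaces $E_v$ of dimension $d_v$ and $E_e$ of dimension $m-2$. Correspondingly, $A\in \Mat_{m\times n}$ splits into blocks of columns $A_v$ and $A_e$.

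Choose a nonzero $a_v\in E_v$ for each vertex, and linearly independent vectors
\begin{equation}
\label{eqn:rows}
x_e\in \C a_v\oplus E_e\oplus \C a_w, \mbox{ \ \ one for each edge $e=vw$.}
\end{equation}
Let $\Pi_\Gamma\subseteq \Gr(k,n)$ be the closure of the set of all spans of such $x_e$. Let $\Omega\subseteq \Mat_{m\times n}$ be the open set where every $A_v$ is injective.

\begin{Lemma}
\label{lemma:graph}
\begin{itemize}
\item[(i)] $\Pi_\Gamma$ is a positroid variety.
\item[(ii)] A matrix $A\in \Omega$ lies in $V_{\Pi_\Gamma}$ if and only if there are points $a_v\in \PP(E_v)$ with
\begin{equation}
\label{eqn:edges}
\det(A_va_v,\,A_e,\,A_wa_w)=0 \mbox{ \ \ for every edge $e=vw$.}
\end{equation}
\item[(iii)] If $V_{\Pi_\Gamma}$ has codimension $k-\sum_v(d_v-1)$, then $\Pi_\Gamma$ has kinematical support.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Turn the drawing into a plabic graph as follows. The midpoint of each edge becomes a white vertex. Its first leg points inward, and its other legs and its two half-edges point away from it. Each vertex $v$ of $\Gamma$ becomes black. It gets a single outgoing edge, leading to a new white vertex from which the $d_v$ legs point outward. This is an acyclic perfect orientation with $k$ sources.

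The boundary measurement matrix has one row for each edge $e$. That row has the form (\ref{eqn:rows}), where $a_v$ is the vector of weights on the legs at $v$. (The signs in the boundary measurement are constant on each $E_v$ within a row, since no source lies between two legs at $v$.) With complex weights we obtain all tuples (\ref{eqn:rows}) in which the first $E_e$-coordinate of each $x_e$ is $1$. So the image of the positive weights is Zariski dense in $\Pi_\Gamma$. For any perfectly orientable plabic graph, that image is a cell of the totally nonnegative Grassmannian \cite{Postnikov}. The Zariski closure of such a cell is a positroid variety \cite{KLS}.

(ii) Let ${\mathcal I}\subseteq \Omega\times \prod_v\PP(E_v)$ be defined by (\ref{eqn:edges}). Its image in $\Omega$ is closed. A general point of $V_{\Pi_\Gamma}$ kills a tuple (\ref{eqn:rows}), and so satisfies (\ref{eqn:edges}). This gives one implication.

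For the other, write $u_v=A_va_v\neq 0$. Given a set $S$ of edges, let ${\mathcal I}_S\subseteq {\mathcal I}$ be the locus where $u_v$ and $u_w$ are proportional for exactly the edges $vw\in S$. Let ${\rm rk}\,S$ be the number of edges in a spanning forest of $S$. The proportionalities impose $(m-1)\,{\rm rk}\,S$ conditions on the blocks $A_v$. Each edge $e\notin S$ then imposes one condition on its own block $A_e$. So ${\mathcal I}_S$, if nonempty, has codimension
\[k-|S|+(m-1)\,{\rm rk}\,S.\]
The cycles of $\Gamma$ are edge-disjoint and have length at least $3$, so $|S|\leq \frac32\,{\rm rk}\,S$. As $m\geq 3$, the codimension exceeds $k$ unless $S=\emptyset$. Since ${\mathcal I}$ is defined by $k$ equations, ${\mathcal I}_\emptyset$ is dense in ${\mathcal I}$.

At a point of ${\mathcal I}_\emptyset$, each equation (\ref{eqn:edges}) gives a vector $x_e\in \ker A$ of the form (\ref{eqn:rows}) with nonzero $E_e$-component. These vectors are linearly independent, so $A\in V_{\Pi_\Gamma}$. By density, the whole image of ${\mathcal I}$ lies in $V_{\Pi_\Gamma}$.

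(iii) By construction, $\dim \Pi_\Gamma\leq \sum_v(d_v-1)+k(m-1)$. So the right side of (\ref{eqn:dim}) is at most $mn-k+\sum_v(d_v-1)$, and the hypothesis forces equality in (\ref{eqn:dim}). Apply Lemma~\ref{lemma:transfer}(i).
\end{proof}

A {\bf pendant triangle} at $v$ is a triangle $v,w,w'$ in which $w$ and $w'$ have degree $2$ and $d_w=d_{w'}=2$. Its five {\bf private blocks} are $A_w$, $A_{w'}$, $A_{vw}$, $A_{ww'}$ and $A_{w'v}$. Write its three equations (\ref{eqn:edges}) as
\begin{equation}
\label{eqn:triangle}
\alpha(a,b)=0,\qquad \beta(b,b')=0,\qquad \gamma(b',a)=0,
\end{equation}
where $(a,b,b')=(a_v,a_w,a_{w'})$ and $\alpha,\beta,\gamma$ are bilinear. For a linear form $\phi=(\phi_1,\phi_2)$ on $\C^2$, let $\phi^\perp$ be the vector $(-\phi_2,\phi_1)$. The {\bf quadratic form of the triangle} is
\[q(a)=\beta\left(\alpha(a,\cdot)^\perp,\ \gamma(\cdot,a)^\perp\right).\]
Let $Q_d$ denote the variety of nondegenerate quadratic forms on $\C^d$.

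\begin{Lemma}
\label{lemma:triangle}
Given $a$, the equations (\ref{eqn:triangle}) have a solution $b,b'\in \PP^1$ if and only if $q(a)=0$. For each fixed injective $A_v$, the map from the private blocks to $q$ is smooth and surjective onto $Q_{d_v}$, once it is restricted to the open set where $A_w,A_{w'}$ are injective and $q$ is nondegenerate.
\end{Lemma}

\begin{proof}
The first statement is clear if $\alpha(a,\cdot)$ and $\gamma(\cdot,a)$ are both nonzero. If $\alpha(a,\cdot)=0$, then $q(a)=0$, and we can solve first for $b'$ and then for $b$. The case $\gamma(\cdot,a)=0$ is symmetric.

We next exhibit one nondegenerate $q$. Acting by $GL_m$, we may assume $A_v=(e_1,\ldots,e_{d_v})$. Take $A_w=(e_2,e_3)$ and $A_{w'}=(e_1,e_2)$. Let $A_{vw}$, $A_{ww'}$ and $A_{w'v}$ have first columns $e_1$, $e_1+e_2+e_3$ and $e_3$ respectively, followed in each case by $e_4,\ldots,e_m$. If $A_va=y_1e_1+y_2e_2+y_3e_3$, then
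\[q=\pm\det\begin{pmatrix} 0&1&y_1\\ y_2&1&y_2\\ y_3&1&0\end{pmatrix}=\pm(y_1y_2+y_2y_3-y_1y_3).\]
This form is nondegenerate, and so is its restriction to $y_3=0$.

Given $h\in GL_{d_v}$, choose $g\in GL_m$ with $gA_v=A_vh$. Multiplying the five private blocks by $g$ replaces $q$ by $(\det g)^3\,q\circ h^{-1}$. Rescaling a column of $A_{ww'}$ rescales $q$. These operations act transitively on $Q_{d_v}$, so our map is surjective, and its differential is surjective at every point.
\end{proof}

Let $N_c\subset \C^{2c}$ be the union of two complementary $c$-dimensional coordinate subspaces, where $c\geq 1$. It is not normal at the origin. The exact sequence
\[0\to {\mathcal O}_{N_c}\to {\mathcal O}_{\C^c}\oplus {\mathcal O}_{\C^c}\to \C\to 0\]
shows that its depth there is $1$. So it is not Cohen--Macaulay if $c\geq 2$.

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}(II):}
Let $\Gamma$ consist of $s\geq 2$ triangles with one common vertex, and let every $d_v$ equal $2$. Then $k=3s$, $n=3sm-2s+2$ and $k-\sum_v(d_v-1)=s-1$.

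Let $\Omega'\subseteq\Omega$ be the open set where the quadratic forms $q_1,\ldots,q_s$ of the triangles are nondegenerate. Different triangles have disjoint private blocks. So by Lemma~\ref{lemma:triangle}, the map $\Phi=(q_1,\ldots,q_s):\Omega'\to Q_2^s$ is smooth and surjective. By Lemmas~\ref{lemma:graph}(ii) and~\ref{lemma:triangle},
\[V_{\Pi_\Gamma}\cap \Omega'=\Phi^{-1}(R),\]
where $R$ is the variety of tuples with a common root in $\PP^1$. This is an equality of schemes, because smoothness of $\Phi$ makes the right side reduced. Since $R$ has codimension $s-1$, Lemma~\ref{lemma:graph}(iii) shows that $\Pi_\Gamma$ has kinematical support.

Let $R_0\subset R$ be the locus where all the $q_i$ are proportional. Near a point of $R_0$, we may use a scale factor and the two roots $y_i,z_i$ of each $q_i$ as analytic coordinates. In these coordinates,
\[R=\{y_1=\cdots=y_s\}\cup\{z_1=\cdots=z_s\}.\]
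Thus along $D=\Phi^{-1}(R_0)$, the variety $V_{\Pi_\Gamma}$ is analytically the product of $N_{s-1}$ with a smooth germ. The codimension of $D$ in $\Mat_{m\times n}$ is $2s-2\leq k$. Take $s=3$ and apply Lemma~\ref{lemma:transfer}(iii).\qed

\medskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}(III):}
Let $\Gamma$ consist of an edge $vv'$ with $d_v=d_{v'}=3$, two pendant triangles at $v$, and two pendant triangles at $v'$. Then $k=13$, $n=13m-4$ and $k-\sum_w(d_w-1)=1$. Let $q_1,q_2$ be the quadratic forms of the triangles at $v$, and $q_1',q_2'$ those at $v'$. Put $\delta(a,a')=\det(A_va,A_{vv'},A_{v'}a')$.

Let $T$ be the open set of tuples $t=(A_v,A_{v'},A_{vv'},q_1,q_1')$, with $A_v,A_{v'}$ injective and $q_1,q_1'\in Q_3$, for which the scheme
\[C_t=\{(a,a')\in \PP^2\times \PP^2: q_1(a)=q_1'(a')=\delta(a,a')=0\}\]
is a smooth curve. To see that $T\neq \emptyset$, take $A_v=A_{v'}=(e_1,e_2,e_3)$ and $A_{vv'}=(e_3,\ldots,e_m)$. Then $\delta=\pm(a_1a_2'-a_2a_1')$. For general $q_1,q_1'$, the curve $C_t$ is the fiber product of two double covers of $\PP^1$ with disjoint branch loci, and so it is smooth.

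For every $t\in T$, the curve $C_t$ has bidegree $(2,2)$ on a product of two smooth conics. Hence it is connected of genus one, and it is finite and surjective over both conics.

By Lemma~\ref{lemma:triangle}, $\Phi(A)=(t,q_2,q_2')$ defines a smooth surjection from an open set $\Omega'\subseteq \Omega$ onto $T\times Q_3^2$. As before, $V_{\Pi_\Gamma}\cap \Omega'=\Phi^{-1}(R)$, where now $R$ is the image of the proper map
\[\pi:\widetilde R=\{(t,q_2,q_2',a,a'): (a,a')\in C_t,\ q_2(a)=q_2'(a')=0\}\longrightarrow T\times Q_3^2.\]
The variety $\widetilde R$ is open in a vector bundle of rank $10$ over the total space of the family $(C_t)$. It is therefore smooth and irreducible, of dimension $\dim T+11$.

The map $\pi$ is birational onto $R$. Indeed, fix $t$ and $(a,a')\in C_t$. A general $q_2$ vanishing at $a$ cuts out a finite subset of $C_t$, in which $(a,a')$ is the only point with second coordinate $a'$. A general $q_2'$ vanishing at $a'$ then excludes all the other points. Consequently $R$ has codimension $1$, and $\Pi_\Gamma$ has kinematical support by Lemma~\ref{lemma:graph}(iii).

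A fiber of $\pi$ is either finite or all of $C_t$. The second case occurs exactly over
\[R_0=\{q_2\in \C^*q_1,\ q_2'\in \C^*q_1'\}.\]
This locus is irreducible of dimension $\dim T+2$. So it has codimension $9$ in $R$, and $\pi^{-1}(R_0)$ is irreducible of codimension $8$ in $\widetilde R$.

Let $R'$ be the normalization of $R$. By Zariski's main theorem, $\widetilde R\to R'$ is an isomorphism away from the preimage of $R_0$. That preimage in $R'$ is the image of $\pi^{-1}(R_0)$, so it is irreducible. Let $(O,{\mathfrak m})$ be the local ring of $R'$ at its generic point; then $\dim O=9$. Set $F=\widetilde R\times_{R'}{\rm Spec}\,O$. The reduced closed fiber $C$ of $F$ is a smooth curve of genus one over the function field of $R_0$.

The fibers of $F\to {\rm Spec}\,O$ have dimension at most one, so $H^2$ of the ideal sheaf of $C$ vanishes. Hence $H^1(F,{\mathcal O})$ surjects onto $H^1(C,{\mathcal O})\neq 0$. Since $F$ is regular and $C$ has codimension at least two in it, the restriction map
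\[H^1(F,{\mathcal O})\to H^1(F\setminus C,{\mathcal O})\]
is injective. But $F\setminus C$ is the punctured spectrum of $O$, so the target is $H^2_{\mathfrak m}(O)$. Therefore $H^2_{\mathfrak m}(O)\neq 0$, and $O$ has depth at most $2$.

The non-Cohen--Macaulay locus is closed, so $R'$ is not Cohen--Macaulay at any point above $R_0$. Normalization commutes with smooth base change. Hence the normalization of $V_{\Pi_\Gamma}$ is not Cohen--Macaulay at any point above $D=\Phi^{-1}(R_0)$. The codimension of $D$ in $\Mat_{m\times n}$ is $10\leq k$, so Lemma~\ref{lemma:transfer}(iii) finishes the proof.\qed

\section{Further consequences and comments}

\subsection{The two sides of the dichotomy}
For $m=2$, equation (\ref{eqn:mtwo}) and the description of $Y_\Pi$ as a fiber of $\cY$ identify the variety completely. Let $Z_1,\ldots,Z_n$ be the columns of $Z$, and retain the notation of (\ref{eqn:mtwo}).

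\begin{Corollary}
If $m=2$, then $Y_\Pi$ consists of the $Y\in \Gr(k,k+2)$ such that $Z_i\in Y$ for each loop $i$ of $M$, and such that for each $j$ the vectors $\{Z_i:i\in B_j\}$ span at most a line modulo $Y$.
\end{Corollary}

These conditions involve disjoint sets of columns of $Z$. So $Y_\Pi$ is an intersection of Schubert varieties in general position, a class of varieties studied by S.~Billey and I.~Coskun \cite{BC}.

For $m\geq 3$, there is no bound on the failure of Cohen--Macaulayness.

\begin{Corollary}
For each $m\geq 3$ and $s\geq 2$, some amplituhedron variety of codimension $s-1$ in $\Gr(3s,3s+m)$ has a local ring with $\dim-{\rm depth}=s-2$.
\end{Corollary}

\begin{proof}
Use $s$ triangles in the proof of Theorem~\ref{thm:main}(II). Along $D$, the value of $\dim-{\rm depth}$ is that of $N_{s-1}$ at the origin, namely $s-2$. The proof of Lemma~\ref{lemma:transfer}(iii) shows that $Y_\Pi$ has a point with the same value.
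\end{proof}

Our examples also persist as $k$ grows. Given $\Pi$, append $m+1$ coordinates, and let $\Pi^+\subseteq \Gr(k+1,n+m+1)$ consist of the spaces $X\oplus \ell$, where $X\in \Pi$ and $\ell$ is a line in the new coordinates. This is a positroid variety of dimension $\dim\Pi+m$, and
\[V_{\Pi^+}=V_\Pi\times \Mat_{m\times (m+1)}.\]
Both equality in (\ref{eqn:dim}) and the hypotheses of Lemma~\ref{lemma:transfer}(iii) pass from $\Pi$ to $\Pi^+$. Thus, for suitable $n$, examples as in (II) exist for every $k\geq 9$, and examples as in (III) for every $k\geq 13$. We do not claim that these values of $k$ are minimal.

\subsection{The examples with $m=4$}
We now verify Example~\ref{exa:lines}. Let $r\geq 5$. A point of $\Pi_r$ is an $(r-2)$-dimensional subspace of $\C a_1\oplus\cdots\oplus \C a_r$, where $a_j$ is a nonzero vector supported on coordinates $2j-1$ and $2j$. So $\dim \Pi_r=3r-4$. It is the positroid variety whose matroid comes from doubling each column of an $(r-2)\times r$ matrix with positive maximal minors.

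Split $A\in \Mat_{4\times 2r}$ into pairs of columns $A_1,\ldots,A_r$. Then $A\in V_{\Pi_r}$ if and only if the vectors $A_ja_j$ span at most a plane, for some choice of the $a_j$. Where all the $A_j$ are injective, they define lines $L_1,\ldots,L_r\subset \PP^3$, and the map $A\mapsto (L_1,\ldots,L_r)$ is smooth. On this open set, $V_{\Pi_r}$ is the locus where the lines have a common transversal.

Choose $L_1,\ldots,L_4$ general. They have exactly two transversals $\tau$ and $\tau'$, which are skew and vary holomorphically with the four lines. Choose $L_5,\ldots,L_r$ to meet both $\tau$ and $\tau'$. The matrices obtained in this way form a set $D$ of codimension $2(r-4)$.

For $j\geq 5$, let $f_j$ and $f_j'$ be the local equations expressing that $L_j$ meets $\tau$ and $\tau'$ respectively. They define two hyperplane sections of the Pl\"ucker quadric, whose scheme-theoretic intersection is the smooth quadric surface $\tau\times \tau'$. Hence all the $f_j$ and $f_j'$ have independent differentials. Near a point of $D$,
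\[V_{\Pi_r}=\{f_5=\cdots=f_r=0\}\cup\{f_5'=\cdots=f_r'=0\},\]
which is the product of $N_{r-4}$ with a smooth germ.

In particular, $\dim V_{\Pi_r}=7r+4=\dim \Pi_r+4(r+2)$, so $\Pi_r$ has kinematical support. For $r=5$ and $r=6$ we have $2(r-4)\leq r-2=k$. Lemma~\ref{lemma:transfer}(iii) now shows that $Y_{\Pi_5}$ is not normal and that $Y_{\Pi_6}$ is not Cohen--Macaulay. Applying $\Pi\mapsto \Pi^+$ repeatedly, we obtain:

\begin{Corollary}
For $m=4$, nonnormal amplituhedron varieties exist for every $k\geq 3$, and non-Cohen--Macaulay ones exist for every $k\geq 4$.
\end{Corollary}

\end{document}
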